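\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\kk}{\mathbb{K}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Newt}{Newt}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Log canonical Fano compactifications]{Log canonical Fano compactifications of mutation algebras in every characteristic}
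\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that mutation semigroup algebras are exactly the coordinate rings of complements of ample divisors supported on the boundaries of cluster type pairs. Enwright, Francone, Moraga, and Spink obtained this for algebras with klt singularities in characteristic zero. We remove both assumptions. In fact, every rational polytope with the origin in its interior defines such a compactification. As an application, the spectrum of every finitely generated upper cluster algebra has a log canonical Fano compactification.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Cluster algebras and upper cluster algebras~\cite{FZ02,BFZ05} are governed by algebraic tori glued along volume preserving birational maps~\cite{GHK15}. Following a suggestion of Corti~\cite{Cor23}, Enwright, Francone, Moraga, and Spink~\cite{EFMS25} extended this framework by allowing more general mutations and by replacing the tori with affine toric varieties. The resulting rings are called mutation semigroup algebras. The main theorem of~\cite{EFMS25} describes them in terms of projective cluster type pairs (see also the survey~\cite{Mor26}). It assumes that the ground field has characteristic zero and that the spectrum of the algebra is klt. In this article, we show that neither assumption is needed.

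\subsection{Fano compactifications}
Throughout, $\kk$ is an algebraically closed field of arbitrary characteristic. Our first result extends~\cite[Theorem 1.1]{EFMS25} to all mutation semigroup algebras.

\begin{theorem}\label{thm:main}
For a finitely generated commutative $\kk$-algebra $R$, the following are equivalent:
\begin{enumerate}
\item $R$ is a mutation semigroup algebra;
\item $R\simeq H^0(X\setminus A,\oo_X)$ for a projective cluster type pair $(X,B)$ and an ample $\qq$-divisor $0\leq A\leq B$.
\end{enumerate}
Moreover, in (2) one can take $A$ to be reduced.
\end{theorem}

The authors of~\cite{EFMS25} note that they know no mutation semigroup algebra which is not klt. Such algebras exist in every dimension at least three (Example~\ref{ex:nonklt}). The three-dimensional ones already occur in the work of Benito, Muller, Rajchgot, and Smith~\cite{BMRS15}. Their spectra do not embed as open subsets of Fano type varieties, so the argument of~\cite{EFMS25} cannot reach them. Our next statement is the counterpart of~\cite[Corollary 1.2]{EFMS25} in this generality.

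\begin{corollary}\label{cor:fano}
Let $U$ be the spectrum of a mutation semigroup algebra, and let $B_U$ be the polar divisor of its volume form. There is a normal projective compactification $U\hookrightarrow X$ such that $(X,\overline{B}_U)$ is log canonical and $-(K_X+\overline{B}_U)$ is linearly equivalent to the reduced divisor $X\setminus U$, which is ample. If $B_U=0$, then $X$ is a log canonical Fano variety, and it is klt if and only if $U$ is klt.
\end{corollary}

In~\cite{EFMS25}, Fano compactifications are obtained for locally acyclic cluster algebras. For upper cluster algebras, it turns out that no condition on the seed or on the singularities is necessary.

\begin{corollary}\label{cor:cluster}
Every finitely generated upper cluster algebra of geometric type, with or without invertible frozen variables, is a mutation semigroup algebra. If the frozen variables are invertible, then its spectrum has a log canonical Fano compactification.
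\end{corollary}

Finite generation is not automatic, by examples of Speyer~\cite{Spe13} and of Gross, Hacking, and Keel~\cite{GHK15}.

\subsection{Polytopes}
Through its initial chart, a mutation semigroup algebra $R$ is a ring of Laurent polynomials with exponents in a lattice $M$. For a polytope $P\subset M_\rr$, set
\[
S_P:=\bigoplus_{m\geq 0}\{f\in R\mid \Newt(f)\subseteq mP\}\,t^m\subseteq R[t].
\]
We deduce Theorem~\ref{thm:main} from the following description of all the compactifications in question.

\begin{theorem}\label{thm:polytope}
Let $R$ be a mutation semigroup algebra with spectrum $U$ and volume form $\Omega$. Let $P$ be a rational polytope with the origin in its interior.
\begin{enumerate}
\item The algebra $S_P$ is finitely generated.
\item The variety $X_P:=\Proj S_P$ is a normal compactification of $U$. The section $t$ defines an effective ample $\qq$-divisor $A_P$ with support $X_P\setminus U$, and $\Omega$ has a pole along each of its components.
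\item Every pair $(X,A)$ with the properties in (2) is isomorphic to $(X_P,A_P)$ for some $P$.
\end{enumerate}
\end{theorem}

Gross, Hacking, Keel, and Kontsevich~\cite{GHKK18} construct compactifications from positive polytopes, using theta functions, when there are enough global monomials; see also~\cite{CMNC22}. Filtrations also give log Calabi--Yau compactifications of character varieties~\cite{AB26,Su26}. Theorem~\ref{thm:polytope} requires neither a distinguished basis nor a presentation of $R$.

\subsection{Frobenius split filtrations}
In characteristic zero, we derive Theorem~\ref{thm:polytope}.(1) from results of Hacon and Xu~\cite{HX13} and of Hashizume and Hu~\cite{HH20}. In positive characteristic, we use neither the minimal model program nor resolution of singularities. The filtration defined by $P$ has an extremal function on the Berkovich space of $U$. We first prove that this function is continuous (Theorem~\ref{thm:cont}), a statement of the kind predicted by the envelope conjecture of Boucksom and Jonsson~\cite{BJ22}. Then, we prove that a filtration with continuous extremal function is finitely generated as soon as it is compatible with a Frobenius splitting (Theorem~\ref{thm:split}).

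Section~\ref{sec:prel} contains the definitions and Section~\ref{sec:ex} the examples. In Section~\ref{sec:lemmas}, we characterize mutation semigroup algebras by their volume forms. Section~\ref{sec:zero} treats finite generation in characteristic zero, and Sections~\ref{sec:cont} and~\ref{sec:split} treat positive characteristic. The results stated above are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prel}

In this section, we fix the notation. Let $N$ and $M$ be dual lattices of rank $n\geq1$. Let $T=\Spec\kk[M]$, with characters $z^\alpha$ for $\alpha\in M$ and volume form $\Omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}$. A primitive vector $u\in N$ defines a toric divisor $E_u$ over $T$, with valuation $u(f)=\min_{\alpha\in\Newt(f)}\langle u,\alpha\rangle$.

\subsection{Mutation semigroup algebras}
We follow~\cite[Section 2]{EFMS25}. A \emph{mutation datum} is a pair $(u,h=g^k)$, with $u\in N$ primitive, $g\in\kk[u^\perp\cap M]$ irreducible, and $k\geq1$. It defines the automorphism $z^\alpha\mapsto z^\alpha h^{-\langle u,\alpha\rangle}$ of $\kk(M)$, which preserves $\Omega$.

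\begin{definition}\label{def:msa}
A finitely generated $\kk$-domain $R$ is a \emph{mutation semigroup algebra} if there are strongly convex rational polyhedral cones $\sigma_0,\dots,\sigma_r\subset N_\rr$ and $\kk$-isomorphisms $\iota_i\colon\kk(M)\to\Frac R$ such that the rings $R_i:=\iota_i(\kk[\sigma_i^\vee\cap M])$ satisfy:
\begin{enumerate}
\item $R=R_0\cap\dots\cap R_r$;
\item for $i\geq1$, the map $\iota_0^{-1}\circ\iota_i$ is defined by a mutation datum $(u,h)$ with $u\notin\sigma_i$, and it induces a bijection between the invariant divisors of $\Spec R_0$ and $\Spec R_i$;
\item every height one prime of $R_i$ contracts to a height one prime of $R$.
\end{enumerate}
It is a \emph{mutation algebra} if all the cones are zero. We use $\iota_0$ to view $R$ inside $\kk[M]$.
\end{definition}

\subsection{Cluster type varieties}
A normal variety $X$ is of \emph{cluster type} if there is a birational map $T\dashrightarrow X$ which is an open embedding off a subset of codimension at least two in $T$, and $\Omega$ has no zeros on $X$. If $B$ is the polar divisor of $\Omega$, then $(X,B)$ is a \emph{cluster type pair}. We take $K_X=\operatorname{div}\Omega$, so that $K_X+B=0$. Hence, the log discrepancy of $(X,B)$ along a prime divisor $E$ over $X$ is
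\[
a(E):=1+\ord_E\Omega .
\]
A wedge product of forms $df/f$ has at most simple poles on any normal model. Thus, $a(E)\geq0$, and $(X,B)$ is log canonical. For singularities of pairs, see~\cite{KM98}.

\subsection{Filtrations and extremal functions}
Let $R$ be a finitely generated $\kk$-domain and $U=\Spec R$. A \emph{filtration} of $R$ is an exhaustive chain $\kk=F_0\subseteq F_1\subseteq\cdots$ of finite-dimensional subspaces with $F_aF_b\subseteq F_{a+b}$. It is \emph{finitely generated} if $\bigoplus_m F_mt^m$ is a finitely generated algebra. This can be checked on any Veronese subring.

We give $\kk$ the trivial absolute value. The Berkovich space $U^\an$ consists of the multiplicative seminorms $x\colon f\mapsto|f(x)|$ on $R$ that are trivial on $\kk$. The kernel of $x$ is its \emph{support}, and $\HH(x)$ denotes its completed residue field. The \emph{extremal function} of the filtration is
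\[
\varphi(x):=\sup\Big\{\tfrac1m\log|f(x)| \;\Big|\; m\geq1,\ f\in F_m\Big\}\geq0 .
\]
It is lower semicontinuous, and $\varphi(x^\lambda)=\lambda\varphi(x)$ for $\lambda>0$. The set $W:=\{\varphi\leq1\}$ is compact by Tychonoff's theorem. A star will denote upper semicontinuous regularization.

We use the following standard facts; see~\cite{Ber90}. Proper, respectively surjective, morphisms induce proper, respectively surjective, maps of Berkovich spaces. A finite surjective morphism of normal varieties induces an open map. If its extension of function fields is normal, then the automorphism group acts transitively on the fibers. On an integral variety over a complete valued field, the points supported at the generic point are dense.

\section{Explicit examples}\label{sec:ex}

In this section, we exhibit mutation algebras that are not klt.

\begin{example}\label{ex:nonklt}
Let $a\geq n\geq3$, let $f=z_1^a+\dots+z_n^a$, and consider
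\[
U:=\{z_1\cdots z_n\,y=f\}\subset\af^{n+1}.
\]
The open set $\{z_1\cdots z_n\neq0\}$ is the torus $T$. Its complement is the union of the sets $\{z_i=f=0\}\times\af^1$. At a generic point of such a set, the other $z_j$ are nonzero, so the derivative of the equation with respect to $z_i$ does not vanish. Hence, $U$ is normal. The form $\Omega$ is the residue form of the hypersurface, so it has neither zeros nor poles. By Proposition~\ref{prop:volume} below, $\oo(U)$ is a mutation algebra.

For $u=(1,\dots,1)$, we have $u(z_i)=1$ and $u(y)=a-n\geq0$. Thus, $E_u$ has a center on $U$, while $a(E_u)=0$ and $K_U=0$. It follows that no pair $(U,\Delta)$ is klt. For $n=3$, these are the generalized Markov algebras of~\cite{BMRS15}.
\end{example}

\begin{example}
When $a=n$, the closure $X=\{z_1\cdots z_ny=tf\}\subset\pp^{n+1}$ is a normal hypersurface of degree $n+1$. The form $\Omega$ has a simple pole along each component of $\{t=0\}$. Therefore, $X$ is a log canonical Fano compactification as in Corollary~\ref{cor:fano}.
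\end{example}

\section{Lemmas on volume forms and projective models}\label{sec:lemmas}

In this section, we prove the statements that do not depend on the characteristic.

\subsection{Divisors of small log discrepancy}
The next lemma is a variant of a lemma of Corti~\cite{Cor23}.

\begin{lemma}\label{lem:disc}
Let $E$ be a prime divisor on a normal model of $\kk(M)$.
\begin{enumerate}
\item If $a(E)=0$, then $E=E_u$ for a primitive $u\in N$.
\item If $a(E)=1$ and $E$ is not a divisor on $T$, then there is a mutation datum $(u,g^k)$ such that $E$ is the divisor $\{g=0\}$ on the torus with characters $z^\alpha g^{-k\langle u,\alpha\rangle}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $E$ has a center on a smooth variety $V$. Let $y_1,\dots,y_c$ be regular parameters at its generic point. Complete them by units so that $\omega=dy_1\wedge\dots\wedge dy_n$ generates the canonical sheaf there. As $\omega/(y_1\cdots y_n)$ has at most a simple pole along $E$, we get
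\begin{equation}\label{eq:disc}
1+\ord_E\omega\geq\ord_E y_1+\dots+\ord_E y_c .
\end{equation}
Define $v\in N$ by $\langle v,\alpha\rangle=\ord_Ez^\alpha$. If $v=0$, then $E$ has a center on $T$. By~\eqref{eq:disc}, $a(E)\geq1$, with equality only if $E$ is a divisor on $T$.

Otherwise, write $v=ku$ with $u$ primitive and $k\geq1$. Then $E$ has a center on
\[
V_u:=\Spec\kk[z^\alpha\mid\langle u,\alpha\rangle\geq0]\simeq\af^1\times\mathbb{G}_m^{n-1},
\]
contained in $E_u$. Take $y_1$ to be the coordinate of $\af^1$. Then~\eqref{eq:disc} reads $a(E)\geq\sum_{i=2}^c\ord_Ey_i$. If $a(E)=0$, then $c=1$ and $E=E_u$. If $a(E)=1$, then $c=2$, the center is $\{y_1=g=0\}$ for an irreducible $g\in\kk[u^\perp\cap M]$, and $\ord_Eg=1$. All the characters of the mutated torus have order zero along $E$, and its volume form is $\Omega$. By the case $v=0$, $E$ is a divisor on that torus.
\end{proof}

For klt algebras in characteristic zero, the following is part of~\cite[Theorem 6.1]{EFMS25}. The first paragraph of the proof follows their argument.

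\begin{proposition}\label{prop:volume}
A finitely generated $\kk$-algebra $R$ is a mutation semigroup algebra if and only if $U=\Spec R$ is of cluster type. If moreover $\Omega$ has no poles on $U$, then $R$ is a mutation algebra.
\end{proposition}

\begin{proof}
Let $R=\bigcap R_i$ be a mutation semigroup algebra. Then $R$ is normal, and by Definition~\ref{def:msa}.(3) every prime divisor of $\Spec R_i$ is a divisor on $U$. Conversely, every prime divisor $D$ of $U$ is a divisor on some $\Spec R_i$. Otherwise, a function whose only pole on $U$ is $D$ would belong to every $R_i$. Since $\Omega$ has no zeros on the toric varieties $\Spec R_i$, it has none on $U$.

Now, assume that $U$ is of cluster type. We use the following observation.
\begin{itemize}
\item[$(*)$] Let $R\subseteq R'\subseteq\Frac R$, with $R'$ normal and finitely generated. If $D$ is a prime divisor of $U$ and $\ord_D\geq0$ on $R'$, then $D$ is a divisor on $\Spec R'$.
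\end{itemize}
Indeed, $\oo_{U,D}$ is then a localization of $R'$.

Let $D_1,\dots,D_s$ be the poles of $\Omega$ on $U$. Let $E_1,\dots,E_r$ be the other prime divisors of $U$ that are not on $T_0:=T$. Lemma~\ref{lem:disc} gives a mutation datum $(u_i,g_i^{k_i})$ and a mutated torus $T_i$ containing $E_i$. As $T_i$ and $T$ agree where $g_i\neq0$, every prime divisor of $T_i$ is a divisor on $U$. For $0\leq i\leq r$, set
\[
R_i:=\{f\in\oo(T_i)\mid \ord_{D_j}f\geq0\text{ for all }j\}.
\]
Then $R=\bigcap R_i$. By Lemma~\ref{lem:disc}, each $D_j$ is toric for $T_i$. Hence, $R_i$ is the semigroup algebra of $\sigma_i^\vee$, where $\sigma_i$ is spanned by the vectors of the $D_j$. The cone $\sigma_i$ is strongly convex because $\Frac R_i=\Frac R$. By $(*)$, the invariant divisors of $\Spec R_i$ are exactly $D_1,\dots,D_s$.

It remains to check that $u_i\notin\sigma_i$. The vector $u_i$ defines the same valuation for $T$ and for $T_i$. If $u_i\in\sigma_i$, this valuation is nonnegative on $R$, so $R\subseteq\oo(V_{u_i})$. By $(*)$, $E_i$ is then a divisor on $V_{u_i}$. This is impossible, as its center there has codimension two.
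\end{proof}

\subsection{Projective models}\label{subsec:model}
Let $R$ and $P$ be as in Theorem~\ref{thm:polytope}. Write
\[
P=\{\alpha\mid\langle u_j,\alpha\rangle\geq-a_j\text{ for all }j\},
\]
with finitely many distinct primitive $u_j\in N$ and $a_j\in\qq_{>0}$. The corresponding filtration is
\[
F_m=\{f\in R\mid u_j(f)\geq-ma_j\text{ for all }j\}.
\]
Replacing $P$ by an integer multiple $\ell P$ replaces $S_P$ by a Veronese subring and $\varphi$ by $\ell\varphi$. Thus, to prove finite generation or continuity, we may rescale $P$ by any positive rational number.

\begin{lemma}\label{lem:model}
Assume that the $a_j$ are integers. There are a normal projective compactification $X$ of $U$ and effective Cartier divisors $H$ and $G$, both with support $X\setminus U$, such that $H$ is ample and $F_m=H^0(X,mG)$ for all $m$. Each $E_{u_j}$ without center on $U$ is a component of $G$ with coefficient $a_j$.
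\end{lemma}

\begin{proof}
Start with the normalization of a projective closure of $U$. The existence of $H$ is preserved by normalized blow-ups of ideals cosupported at infinity. After finitely many of them, each $E_{u_j}$ without center on $U$ is a divisor on our model $X'$~\cite[Lemma 2.45]{KM98}. Give it the coefficient $a_j$. Give every other component $D$ of $X'\setminus U$ a positive integer coefficient that bounds the linear function $\alpha\mapsto-\ord_Dz^\alpha$ on $P$. The resulting Weil divisor $G'$ satisfies $F_m=H^0(X',mG')$.

Let $X$ be the normalized blow-up of $\oo_{X'}(-G')$, and write $\oo_{X'}(-G')\cdot\oo_X=\oo_X(-G)$. If $f\in F_m$, then $f\cdot\oo_{X'}(-G')^m\subseteq\oo_{X'}$, so $f\in H^0(X,mG)$. The reverse inclusion follows by pushing forward.
\end{proof}

\section{Finite generation in characteristic zero}\label{sec:zero}

In this section, $\operatorname{char}\kk=0$. We use two results on good minimal models. They are stated over $\mathbb{C}$, which suffices because finite generation of a section ring is insensitive to field extensions.

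\begin{theorem}[{\cite[Theorem 1.1]{HX13}}]\label{thm:HX}
Let $Y\to X$ be a projective morphism of normal quasi-projective varieties, $(Y,\Delta)$ a dlt pair with rational coefficients, and $U\subseteq X$ an open set. Assume that every stratum of $\lfloor\Delta\rfloor$ meets the preimage of $U$, and that the pair has a good minimal model over $U$. Then it has a good minimal model over $X$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{HH20}}]\label{thm:HH}
Let $(Z,\Delta)$ be a projective log canonical pair and $A'\geq0$ an ample $\qq$-divisor with $(Z,\Delta+A')$ log canonical. Then $(Z,\Delta+A')$ has a good minimal model or a Mori fiber space.
\end{theorem}

\begin{proposition}\label{prop:zero}
Theorem~\ref{thm:polytope}.(1) holds in characteristic zero.
\end{proposition}

\begin{proof}
Take $X,H,G$ as in Lemma~\ref{lem:model}, and a log resolution $\rho\colon Y\to X$ of $(X,\overline{B}_U+H)$. Let $\Delta$ be the reduced sum of the exceptional divisors and the strict transform of $\overline{B}_U+H$. Then
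\[
K_Y+\Delta=\sum_{E\subseteq\Delta}a(E)E\geq0 .
\]
No divisor of $U$ and no toric divisor appears in this sum. Hence, for rational $\delta>0$ and sufficiently divisible $m$,
\begin{equation}\label{eq:adjoint}
H^0\big(Y,m(K_Y+\Delta+\delta\rho^*G)\big)=F_{m\delta}.
\end{equation}

Choose rational numbers $0<\delta\ll\epsilon\ll1$, so that $\Delta':=\Delta+\delta\rho^*G-\epsilon\rho^*H$ has coefficients in $(0,1)$ along $Y\setminus\rho^{-1}(U)$. Since $\Delta$ has simple normal crossings, every stratum of $\lfloor\Delta'\rfloor$ meets $\rho^{-1}(U)$. Over $U$, the divisor $K_Y+\Delta'$ is effective and exceptional. A minimal model program over $U$ contracts it~\cite[Theorem 1.8]{Bir12} and gives a good minimal model there.

By Theorem~\ref{thm:HX}, the pair $(Y,\Delta')$ has a log canonical model $\pi\colon(Z,\Delta_Z)\to X$. The divisor $D:=K_Z+\Delta_Z$ is $\pi$-ample. By~\eqref{eq:adjoint} and the projection formula, $S_P$ and the section ring of $D+\epsilon\pi^*H$ have a common Veronese subring.

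For small rational $\eta>0$, the divisor $\eta D+(1+\eta)\epsilon\pi^*H$ is ample. Let $A'$ be a general effective divisor $\qq$-linearly equivalent to it. Then $(Z,\Delta_Z+A')$ is log canonical, and
\[
K_Z+\Delta_Z+A'\sim_\qq(1+\eta)(D+\epsilon\pi^*H)
\]
is big. By Theorem~\ref{thm:HH}, its section ring is finitely generated.
\end{proof}

\section{Continuity of the extremal function}\label{sec:cont}

In this section and the next, $\operatorname{char}\kk=p>0$, and $q,Q$ denote powers of $p$. We keep the notation of Lemma~\ref{lem:model} and prove the following theorem.

\begin{theorem}\label{thm:cont}
The extremal function $\varphi$ of the filtration defined by $P$ is finite and continuous on $U^\an$.
\end{theorem}

The difficulty lies in the singular locus of $U$. We handle it with a local maximum principle and a finite projection. This strategy is inspired by the work of Forn\ae ss and Narasimhan~\cite{FN80} on plurisubharmonic functions on complex spaces.

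\subsection{Alterations}
Let $V$ be a smooth affine variety with \'etale coordinates, and let $y\in V^\an$. Taylor expansion at $y$ embeds $\oo(V)$ in the ring of power series over $\HH(y)$ that converge on a fixed small polydisc. The Gauss norms of smaller radii are points $y'\in V^\an$, which we call \emph{Gauss points around $y$}. They are supported at the generic point, they satisfy $|h(y')|\geq|h(y)|$ for $h\in\oo(V)$, and they tend to $y$ as the radius tends to zero.

\begin{lemma}\label{lem:alter}
The function $\varphi$ is locally bounded, and $\varphi^*=\varphi$ over a dense open subset of $U$. Let $\rho\colon Y\to X$ be generically finite and surjective, with $Y$ smooth and projective, and set $U'=\rho^{-1}(U)$. Then
\[
\varphi(\rho(y'))\geq\varphi^*(\rho(y))
\]
for every $y\in U'^{\an}$ and every Gauss point $y'$ around $y$.
\end{lemma}

\begin{proof}
Such a morphism $\rho$ exists by~\cite[Theorem 4.1]{dJ96}. Set $L=\rho^*G$. As $X$ is normal, the section ring of $L$ is integral over that of $G$. Hence, $\varphi\circ\rho$ is the limit of $\frac1m\log\max_{f\in H^0(mL)}|f|$.

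We start with a Frobenius approximation, as in~\cite{Mus13}. Let $C=K_Y+cH_Y$, with $H_Y$ very ample and $c>n$ so large that $C$ is very ample. By duality, $\mathcal{H}om(\oo_Y^{1/q},\oo_Y(C))$ is the Frobenius pushforward of $\oo_Y(K_Y+qcH_Y)$. For $q\gg0$, it is $0$-regular by Serre vanishing, hence globally generated.

View sections of $mL+C$ as sections of $C$ on $U'$, and measure them at $y$ in a trivialization of $C$ at the center of $y$ on $Y$. The function
\[
\psi_m:=\tfrac1m\log\max\{|h|\mid h\in H^0(Y,mL+C)\}
\]
is finite and continuous on $U'^{\an}$. Let $f\in H^0(qmL)$. The images of $f^{1/q}$ under the maps $\oo_Y^{1/q}\to\oo_Y(C)$ are sections of $mL+C$. Locally, they generate the ideal of coefficients of $f^{1/q}$ in a basis of $\oo_Y^{1/q}$. Thus, $|f|^{1/q}\leq e^{m\psi_m}$. Letting $q\to\infty$, we get
\[
\psi:=(\varphi\circ\rho)^*\leq\psi_m .
\]
In particular, $\varphi$ is locally bounded.

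Since $L$ is big, there is a nonzero section $s$ of $c'L-C$ for some $c'$. We have $m\psi_m+\log|s|\leq(m+c')\,\varphi\circ\rho$. Therefore, $\lim\psi_m=\psi=\varphi\circ\rho$ wherever $s\neq0$. If $y'$ is a Gauss point around $y$, then $\psi_m(y)\leq\psi_m(y')+O(1/m)$, so
\[
\psi(y)\leq\limsup\psi_m(y)\leq\varphi(\rho(y')).
\]
Letting $y'\to y$, we see that $\psi_m\to\psi$ pointwise on all of $U'^{\an}$.

It remains to show that $\psi=\varphi^*\circ\rho$. Let $U'\to U_1\to U$ be the Stein factorization, and let $x_1\in U_1^\an$. The fiber over $x_1$ is the Berkovich space of a connected projective scheme over $\HH(x_1)$. Let $\Lambda$ be one of its reduced irreducible components. Take $y_1,y_2\in\Lambda^\an$, with $y_1$ supported at the generic point. Evaluation at $y_1$ is a norm on the finite-dimensional space $H^0(\Lambda,C)$, so a multiple of it dominates evaluation at $y_2$. Hence, $\psi_m(y_2)\leq\psi_m(y_1)+O(1/m)$, and $\psi(y_2)\leq\psi(y_1)$. The points $y_1$ are dense and $\psi$ is upper semicontinuous, so $\psi$ is constant on $\Lambda^\an$. By connectedness, it is constant on the fiber.

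By properness, this constant is the value at $x_1$ of the regularization of the pullback of $\varphi$ to $U_1^\an$. That regularization is the pullback of $\varphi^*$, because $U_1^\an\to U^\an$ is open.
\end{proof}

\subsection{The local maximum principle}
Define $\xi_j\in U^\an$ by $|f(\xi_j)|=e^{-u_j(f)/a_j}$, and set $\|f\|=\max_j|f(\xi_j)|$. Nonzero elements have norm at least one, so $R$ is a Banach algebra. Its spectrum is $W=\{\varphi\leq1\}$. The next lemma is a version of Rossi's principle~\cite{Ros60}.

\begin{lemma}\label{lem:rossi}
Let $d_1,\dots,d_s\in R$, set $|d|=\max_i|d_i|$, and let $0<r<\min_j|d|(\xi_j)$. If $f\in R$ and $c>0$ satisfy $|f|\leq c$ on $W\cap\{|d|=r\}$, then $|f|\leq c$ on $W\cap\{|d|\leq r\}$.
\end{lemma}

\begin{proof}
Suppose that $c<\lambda<|f(x)|$ for some $x\in W$ with $|d|(x)<r$. The set $W\cap\{|f|\geq\lambda\}$ is the disjoint union of two closed parts, where $|d|<r$ and $|d|>r$. It is the spectrum of the quotient of the Banach algebra
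\[
\Big\{\sum c_iS^i\;\Big|\; c_i\in R,\ \|c_i\|\lambda^{-i}\to0\Big\}
\]
by the closure of the ideal $(fS-1)$. By Shilov's idempotent theorem~\cite[Theorem 7.4.1]{Ber90}, the characteristic function of an open and closed subset of the spectrum of a commutative Banach algebra belongs to that algebra. So there is a series $\iota=\sum c_if^{-i}$, with $\|c_i\|\leq C\lambda^i$, which equals $1$ on the first part and $0$ on the second.

Set $h_k=\sum_{i\leq k}c_if^{k-i}\in R$. On $W\cap\{|f|\leq\lambda\}$, we have $|h_k|\leq C\lambda^k$. On $W\cap\{|f|\geq\lambda\}$, we have $|h_k-f^k\iota|\leq C\lambda^k$. No $\xi_j$ lies in the first part, so $\|h_k\|\leq C\lambda^k$. But $|h_k(x)|=|f(x)|^k>C\lambda^k$ for large $k$, contradicting $x\in W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Since $\varphi$ is lower semicontinuous, it suffices to prove $\varphi^*=\varphi$. Let $Z$ be the Zariski closure of the supports of the points where $\varphi^*>\varphi$. By Lemma~\ref{lem:alter}, $Z\neq U$. Suppose that $Z\neq\emptyset$, and let $Z_0$ be a component of maximal dimension.

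\emph{Step 1: we choose a projection.}
A general linear projection $\pi\colon U\to\af^n$ is finite and maps $Z$ birationally onto its image. Let $Z_0^\circ\subseteq Z_0$ be a dense open subset such that $Z\to\pi(Z)$ is an isomorphism over $\pi(Z_0^\circ)$. As $Z_0$ is a component of $\pi^{-1}\pi(Z)$, there is $b\in R$ that vanishes on $\pi^{-1}\pi(Z)\setminus Z_0^\circ$ but not on $Z_0$. For $x\in Z^\an$ and $x'\in U^\an$, we then have
\begin{equation}\label{eq:inj}
\pi(x')=\pi(x)\ \text{ and }\ b(x')\neq0\quad\Longrightarrow\quad x'=x.
\end{equation}
By the definition of $Z$ and homogeneity, some $x_0\in W\cap Z^\an$ satisfies $b(x_0)\neq0$ and $\varphi^*(x_0)>1$. Fix $1<\lambda<\varphi^*(x_0)$ and a small rational $\delta>0$. Set
\[
\beta_0:=\max\{0,\varphi+\delta\log|b|-\lambda\},\qquad
\beta:=\max\{0,\varphi^*+\delta\log|b|-\lambda\}.
\]
For $\delta$ small enough, $\beta(x_0)>0$ and $\beta=0$ on $W\setminus Z^\an$.

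\emph{Step 2: we sum over the sheets.}
Let $\Gamma$ be the automorphism group of a normal closure $\widetilde K$ of $\kk(U)/\kk(\af^n)$. By~\cite{dJ96}, there is a smooth projective $Y$, with $\kk(Y)$ finite over $\widetilde K$, such that all the conjugate maps $\rho_g\colon Y\to X$, for $g\in\Gamma$, are morphisms. The open set $U'=\rho_g^{-1}(U)$ is the locus where the coordinates of $\af^n$ are regular, so it does not depend on $g$. The functions $\sum_g\beta_0\circ\rho_g$ and $\sum_g\beta\circ\rho_g$ descend to functions $\Theta_0\leq\Theta$ on $(\af^n)^\an$, and $\Theta$ is upper semicontinuous.

The function $\Theta_0$ is a supremum of functions $c\log|h|+c'$, with $c>0$ and $h\in\oo(\af^n)$. Indeed, let $\delta m\in\zz$ and let $(f_i)$ be a basis of $F_m$. Some $q$-th power of the polynomial
\[
\prod_{g\in\Gamma}\Big(S_0+\sum_iS_i\,g(b^{\delta m}f_i)\Big)
\]
has coefficients in $\oo(\af^n)$. Take its Gauss norm with radius $1$ for $S_0$ and $e^{-\lambda m}$ for the other variables. By multiplicativity, $\Theta_0$ is the supremum over $m$ of $\frac1{qm}$ times the logarithm of this norm.

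For $\zeta\in(\af^n)^\an$ and $\tau\geq0$, define $\zeta_\tau$ by
\[
|h(\zeta_\tau)|=\max_I|\partial^{[I]}h(\zeta)|\tau^{|I|},
\]
where the $\partial^{[I]}$ are the Hasse derivatives. This point depends continuously on $(\zeta,\tau)$. For $\tau>0$, the function $\zeta\mapsto\Theta_0(\zeta_\tau)$ is again a supremum of functions $c\log|h|+c'$. We claim that
\begin{equation}\label{eq:dominate}
\Theta(\zeta)\leq\Theta_0(\zeta_\tau).
\end{equation}
Choose $y\in U'^{\an}$ over $\zeta$ and a Gauss point $y'$ around $y$, with image $\zeta'$. Lemma~\ref{lem:alter}, applied to each $\rho_g$, gives $\Theta(\zeta)\leq\Theta_0(\zeta')$. If the radius of $y'$ is small, then $|h(\zeta')|\leq|h(\zeta_\tau)|$ for every polynomial $h$. Hence, $\Theta_0(\zeta')\leq\Theta_0(\zeta_\tau)$, which proves the claim.

\emph{Step 3: we reach a contradiction.}
Let $\mu>0$ be the maximum of $\Theta\circ\pi$ on $W\cap Z^\an$. Consider the upper semicontinuous function $\Theta':=\sum_{g\neq1}\beta\circ\rho_g$ on the compact set $\rho_1^{-1}(W)$. If $x=\rho_1(y)\in Z^\an$, then each $\beta(\rho_g(y))$ equals $0$ or $\beta(x)$, by~\eqref{eq:inj}. So $\Theta'(y)\leq(1-1/|\Gamma|)\mu$. If $x\notin Z^\an$, then $\beta(x)=0$, so $\Theta'(y)=\Theta(\pi(x))$.

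Fix $\mu'$ with $(1-1/|\Gamma|)\mu<\mu'<\mu$, and let $d_1,\dots,d_s$ generate the ideal of $Z$. By compactness, $\Theta\circ\pi<\mu'$ on $W\cap\{|d|=r\}$ for all small $r>0$. Fix such an $r$ as in Lemma~\ref{lem:rossi}. By compactness again, there is $\tau>0$ such that
\[
\Theta_0(\pi(x)_\tau)\leq\Theta(\pi(x)_\tau)<\mu'\qquad\text{for all }x\in W\cap\{|d|=r\}.
\]
Lemma~\ref{lem:rossi} now gives $\Theta_0(\pi(x)_\tau)\leq\mu'$ for all $x\in W\cap Z^\an$. By~\eqref{eq:dominate}, we obtain $\mu\leq\mu'$, which is absurd.
\end{proof}

\section{Frobenius split filtrations}\label{sec:split}

In this section, we prove a criterion for finite generation that does not involve mutations.

\begin{theorem}\label{thm:split}
Let $R$ be a finitely generated $\kk$-domain with a filtration $F_\bullet$. Assume that:
\begin{enumerate}
\item there is an $R$-linear map $\Phi\colon R^{1/p}\to R$ such that $\Phi(1)=1$ and $\Phi(F_m^{1/p})\subseteq F_{\lfloor m/p\rfloor}$ for all $m$; and
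\item the extremal function $\varphi$ is finite and continuous.
\end{enumerate}
Then the filtration is finitely generated.
\end{theorem}

We keep these hypotheses throughout the section. Let $n=\dim R$ and $\chi(f)=\min\{m\mid f\in F_m\}$. By (1), $\chi(f^p)=p\chi(f)$, so $\chi$ extends to the perfection $R_\infty=\bigcup_qR^{1/q}$. Iterating $\Phi$, we extend it to an $R$-linear retraction $\Phi\colon R_\infty\to R$. The formula $\Phi_q(h^{1/q})=\Phi(h)^{1/q}$ defines $R^{1/q}$-linear retractions $\Phi_q\colon R_\infty\to R^{1/q}$. They satisfy $\Phi\circ\Phi_q=\Phi$ and $\chi(\Phi_q(h))\leq\chi(h)$. By (2), the set $\Sigma:=\{\varphi=1\}$ is compact.

\subsection{Division}
The first lemma rests on the Brian\c{c}on--Skoda argument of Hochster and Huneke~\cite{HoHu90}.

\begin{lemma}\label{lem:div}
Let $g_0=1,g_1,\dots,g_r\in R_\infty$. Let $\epsilon,a_0,\dots,a_r$ be positive elements of $\zz[1/p]$ with $\chi(g_i)\leq a_i$. Assume that
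\[
\min_i\big(a_i-\log|g_i|\big)<\eta:=\frac{\epsilon}{2n+4}\qquad\text{on }\Sigma.
\]
Then there is $L$ with the following property. If $m\in\zz[1/p]$, $m\geq L$, and $f\in R_\infty$ has $\chi(f)\leq m$, then $f=\sum g_ih_i$ with $h_i\in R_\infty$ and $\chi(h_i)\leq m-a_i+\epsilon$.
\end{lemma}

\begin{proof}
Let $S_\infty$ be the perfection of $\bigoplus F_mt^m$. Consider the ideal $\mathfrak a=(g_it^{a_i})$ and the element $s=ft^{m+\epsilon}$ of $S_\infty$. Let $a=\max a_i$. Choose $0<\theta<1$ with $\theta a<\eta$, and take $L>(n+2)a/\theta$.

We claim that $\nu(s)\geq(n+2)\nu(\mathfrak a)$ for every valuation $\nu$ that is nonnegative on $S_\infty$. If $\nu(t)=0$, then $\nu(\mathfrak a)=0$. Otherwise,
\[
\bar\nu(h):=\sup\{c\in\qq\mid\nu(h)\geq c\,\nu(t)\}\in\rr\cup\{\infty\}
\]
is a semivaluation on $S_\infty[t^{-1}]$. It defines a point $x=e^{-\bar\nu}\in U^\an$ with $\lambda:=\varphi(x)\leq1$. If $\lambda\leq1-\theta$, then
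\[
\bar\nu(s)\geq\theta m>(n+2)a_0\geq(n+2)\bar\nu(\mathfrak a).
\]
If $\lambda>1-\theta$, the hypothesis at $x^{1/\lambda}\in\Sigma$ gives $\bar\nu(\mathfrak a)<(1-\lambda)a+\eta<2\eta$. Thus, $\bar\nu(s)\geq\epsilon>(n+2)\bar\nu(\mathfrak a)$. A strict inequality for $\bar\nu$ implies the same for $\nu$, so the claim follows.

Hence, $s$ is integral over $\mathfrak a^{n+2}$. This already holds in a finitely generated subalgebra, of dimension at most $n+1$. At each of its maximal ideals, $\mathfrak a$ has a reduction $\mathfrak c$ with $n+1$ generators. There, for some $q_0$ and all large $q$, we have
\[
s^q\in\mathfrak c^{(n+2)(q-q_0)}\subseteq\mathfrak c^{[q]}\subseteq\mathfrak a^{[q]}.
\]
By quasi-compactness, $s^q\in\mathfrak a^{[q]}$ for large $q$. We conclude by taking $q$-th roots and homogeneous components.
\end{proof}

\subsection{A compatible ideal}
For $x\in\Sigma$, consider the $\HH(x)$-algebra $V_x:=\HH(x)\otimes_RR_\infty$. For each integer $L\geq0$, it carries the ultrametric seminorm
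\[
\|\xi\|_L:=\inf\Big\{\max_i|\lambda_i|\,e^{\max\{L,\chi(h_i)\}}\;\Big|\;\xi=\sum\lambda_i\otimes h_i\Big\}.
\]
The maps $\Phi$ and $\Phi_q$ extend linearly to $V_x$. Directly from the definition,
\begin{gather*}
\|\xi\|_0\leq\|\xi\|_L\leq e^L\|\xi\|_0,\qquad
\|\xi\xi'\|_L\leq\|\xi\|_L\|\xi'\|_0,\\
\|\Phi_q(\xi)\|_L\leq\|\xi\|_L,\qquad |\Phi(\xi)|\leq\|\xi\|_0.
\end{gather*}
Let $\mathfrak d$ be the set of $d\in R$ for which there is a constant $C$ such that
\[
\|d^{1/q}\|_L\leq e^{C/q}\qquad\text{for all }x\in\Sigma,\text{ all }L,\text{ and all }q.
\]
The next proof compares volumes of norms. It is in the spirit of the length criterion for tight closure~\cite{HoHu90} and of the colength bound of Ajit and Apsley~\cite{AA26}.

\begin{lemma}\label{lem:ideal}
The set $\mathfrak d$ is a nonzero radical ideal, and $\Phi(\mathfrak d^{1/p})\subseteq\mathfrak d$.
\end{lemma}

\begin{proof}
The inequalities above show that $\mathfrak d$ is an ideal. The inclusion follows from $\Phi(d^{1/p})^{1/q}=\Phi_q(d^{1/pq})$, and it implies that $\mathfrak d$ is radical. We must show that $\mathfrak d\neq0$.

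The pairing $(v,w)\mapsto\Phi(vw)$ is nondegenerate on the field $\Frac(R)^{1/p}$. Clearing denominators in dual bases, we find $0\neq c\in R$ and $p^n$ pairs $v_i,w_i\in R^{1/p}$ with $\Phi(v_iw_j)=c\,\delta_{ij}$. Set $d=c^2$. For every $Q$, there are $Q^n$ pairs $v_I,w_I\in R^{1/Q}$ such that
\[
\Phi(v_Iw_J)=d\,\delta_{IJ},\qquad \chi(v_I),\chi(w_I)\leq C,
\]
with $C$ independent of $Q$. Indeed, take the pair $(1,d)$ for $Q=1$. To pass from $Q$ to $pQ$, use the elements $v_iv_I^{1/p}$ and $w_j(c^{p-2}w_J)^{1/p}$. At each step, the bound on $\chi$ is divided by $p$ and increased by a constant, so it stays bounded.

Fix $x\in\Sigma$, $L$, and $q$. Suppose that $\|d^{1/q}\|_L=e^{\gamma+2C/q}$ with $\gamma>0$. For $\xi=\sum\lambda_Iv_I^{1/q}$, we have $\Phi_q(\xi w_J^{1/q})=\lambda_Jd^{1/q}$. Therefore,
\begin{equation}\label{eq:gap}
\|\xi\|_L\geq e^{\gamma+C/q}\max_I|\lambda_I|\geq e^\gamma\|\xi\|_0 .
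\end{equation}

Let $\delta>0$. Since $\varphi(x)=1$, there are $m\geq1$ and $f\in F_m$ with $\frac1m\log|f(x)|\geq1-\delta/(L+1)$. Choose $a\in\zz[1/p]$ with $L':=am\in[L,L+1]$, and set $g=f^a$. Then
\[
\|g\xi\|_L\leq e^{L'}\|\xi\|_0\quad\text{for all }\xi,\qquad \log|g(x)|\geq L'-\delta .
\]
Choose $Q$ with $g\in R^{1/qQ}$. Let $E$ be the span of $R^{1/qQ}$ in the quotient of $V_x$ by the common kernel of the seminorms, and let $r=\dim E$. By Noether normalization, $r\leq c_0(qQ)^n$, where $c_0$ depends only on $R$. Multiplication by $g$ preserves $E$, and its $qQ$-th power is a scalar. So its determinant has absolute value $|g(x)|^r$.

An ultrametric norm on $E$ induces a norm on $\det E$. Its value on $e_1\wedge\dots\wedge e_r$ is the product of the distances from $e_i$ to the span of $e_1,\dots,e_{i-1}$; see~\cite[Section 2]{BE21}. By~\eqref{eq:gap}, the $v_I^{1/q}$ are independent in $E$. Take a basis beginning with them, and let $\omega$ be its wedge product. Then
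\[
|g(x)|^r\,e^{\gamma Q^n}\|\omega\|_0\leq|g(x)|^r\,\|\omega\|_L\leq e^{rL'}\|\omega\|_0 .
\]
Hence, $\gamma Q^n\leq\delta r$, and so $\gamma\leq\delta c_0q^n$. As $\delta$ is arbitrary, this contradicts $\gamma>0$. We conclude that $d\in\mathfrak d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
We proceed by induction on $n$, the case $n=0$ being trivial. Every minimal prime $\mathfrak p$ of $\mathfrak d$ has the form $(\mathfrak d:h)$, so $\Phi(\mathfrak p^{1/p})\subseteq\mathfrak p$. The image filtration on $R/\mathfrak p$ satisfies (1). It also satisfies (2), as its extremal function is the restriction of $\varphi$. By induction, it is finitely generated. Hence, there are $m_1\geq1$ and $b_0=1,b_1,\dots,b_k\in F_{m_1}$ with
\begin{equation}\label{eq:onZ}
\max_j|b_j|=e^{m_1}\qquad\text{on }\Sigma\cap V(\mathfrak d)^\an .
\end{equation}

We claim that every $x\in\Sigma$ satisfies
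\begin{equation}\label{eq:attain}
\mu:=\inf\{m-\log|f(x)| \mid m\geq1,\ f\in F_m\}=0.
\end{equation}
Suppose that $\mu>0$. Then $|\Phi(\xi)|\leq e^{-\mu}\|\xi\|_1$ for all $\xi\in V_x$. Let $d_1,\dots,d_s$ generate $\mathfrak d$. By~\eqref{eq:onZ}, we may assume that $d_1(x)\neq0$. Let $C$ be a positive integer such that $\chi(d_i)\leq C$ and $\|d_i^{1/q}\|_L\leq e^{C/q}$ for all $i,q,L$. Choose a positive $\epsilon\in\zz[1/p]$ and a positive integer $\ell$ with
\[
2s\epsilon<\mu,\qquad e^{C+\mu-\ell\mu}<|d_1(x)|.
\]

Give the elements $b_j^\ell$ the weight $\ell m_1$, and the elements $d_i^{1/q}$ the weight $C/q$. For large $q$, they satisfy the hypothesis of Lemma~\ref{lem:div}. Indeed, by~\eqref{eq:onZ}, the $b_j^\ell$ satisfy it on an open neighborhood of $\Sigma\cap V(\mathfrak d)^\an$ in $\Sigma$. On the compact complement, $\max_i|d_i|$ is bounded away from zero. Fix such a $q$, and let $L\geq C+1+\ell m_1$ be as in that lemma.

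For each $i$, write $d_i^{1/q}\in V_x$ as a sum of terms $\lambda\otimes f$ with $|\lambda|e^{m}\leq e^{C/q+\epsilon}$, where $m=\max\{L,\chi(f)\}$. Apply Lemma~\ref{lem:div} to each $f$. The elements $b_j^\ell$ act on $V_x$ as scalars of absolute value at most $e^{\ell(m_1-\mu)}$. We obtain
\[
d_i^{1/q}=\sum_{j=1}^s\alpha_{ij}d_j^{1/q}+\beta_i,\qquad
\|\alpha_{ij}\|_1\leq e^{2\epsilon},\qquad
\|\beta_i\|_0\leq e^{C/q+2\epsilon-\ell\mu}.
\]
Let $D=\det(\delta_{ij}-\alpha_{ij})\in V_x$. Expanding the determinant gives $\|D-1\|_1\leq e^{2s\epsilon}$, so
\[
|\Phi(D)-1|\leq e^{2s\epsilon-\mu}<1 .
\]
On the other hand, Cramer's rule gives $\|Dd_1^{1/q}\|_0\leq e^{2s\epsilon+C/q-\ell\mu}$. Multiplying by $d_1^{1-1/q}$, we get
\[
|d_1(x)|\,\|D\|_0\leq e^{2s\epsilon+C-\ell\mu}<|d_1(x)| .
\]
Thus, $|\Phi(D)|<1$. The two bounds on $\Phi(D)$ contradict the ultrametric inequality. This proves~\eqref{eq:attain}.

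By~\eqref{eq:attain} and the compactness of $\Sigma$, there are finitely many positive integers $a_i$ and elements $g_i\in F_{a_i}$, with $g_0=1$, that satisfy the hypothesis of Lemma~\ref{lem:div} for $\epsilon=1/p$. For $m\gg0$ and $f\in F_m$, write $f=\sum g_ih_i$ as in that lemma. Then $f=\sum g_i\Phi(h_i)$. Since $\chi$ takes integer values on $R$, we have $\Phi(h_i)\in F_{m-a_i}$. Hence, $\bigoplus F_mt^m$ is generated in bounded degree.
\end{proof}

\section{Geometry of mutation semigroup algebras}\label{sec:proofs}

In this section, we prove the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
For (1), by Proposition~\ref{prop:zero}, we may assume that $\operatorname{char}\kk=p>0$. Rescale $P$ so that $u_j/a_j\in N$ for all $j$. Let
\[
\Phi\colon\kk[M]^{1/p}=\kk[\tfrac1pM]\longrightarrow\kk[M]
\]
be the map that discards the nonintegral exponents. Under duality for the Frobenius morphism, it corresponds to the rational section $\Omega^{1-p}$ of $\omega^{1-p}$~\cite[Section 1.3]{BK05}. By Proposition~\ref{prop:volume}, $\Omega$ has no zeros on $U$, so this section is regular on the smooth locus. As $U$ is normal, $\Phi(R^{1/p})\subseteq R$.

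If $f\in F_m$, every exponent $\alpha$ of $\Phi(f^{1/p})$ satisfies $\langle u_j/a_j,\alpha\rangle\geq-m/p$. The left-hand side is an integer, so $\Phi(f^{1/p})\in F_{\lfloor m/p\rfloor}$. Now (1) follows from Theorems~\ref{thm:cont} and~\ref{thm:split}.

For (2), note that $S_P$ is the intersection of $R[t^{\pm1}]$ with the rings of the discrete valuations
\[
\widetilde u_j\Big(\sum f_mt^m\Big)=\min_m\{u_j(f_m)+ma_j\}.
\]
Thus, $X_P$ is normal and projective, and $\{t\neq0\}=U$. For sufficiently divisible $\ell$, the section $t^\ell$ defines an ample Cartier divisor $\ell A_P$. The essential valuations of a Krull domain occur in every family of discrete valuations that defines it with finite character. Hence, each height one prime containing $t$ corresponds to some $\widetilde u_j$. So every component of $A_P$ is some $E_{u_j}$, along which $\Omega$ has a simple pole. To compute its coefficient, pick $ft^m\in S_P$ with $m>0$ sufficiently divisible and $\widetilde u_j(ft^m)=0$. Then $1/f$ is a local equation of $mA_P$ at the generic point of this component. The coefficient is therefore $a_j$.

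For (3), Lemma~\ref{lem:disc} gives $A=\sum a_jE_{u_j}$ for some $u_j$ and $a_j>0$. Then
\[
H^0(X,\lfloor mA\rfloor)=\{f\in R\mid u_j(f)\geq-ma_j\text{ for all }j\}.
\]
The section ring of $A$ is finitely generated. So there is a rational cube $\square$, centered at the origin, such that every section of degree $m$ has its Newton polytope in $m\square$. This ring is $S_P$ for $P=\square\cap\bigcap_j\{\langle u_j,\cdot\rangle\geq-a_j\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be a mutation semigroup algebra. Apply Theorem~\ref{thm:polytope} to the cube $P=[-1,1]^n$, for which all the $a_j$ equal one. The form $\Omega$ has no zeros on $U$ and has poles along $X_P\setminus U$. Hence, $(X_P,A_P+\overline{B}_U)$ is a cluster type pair, $A_P$ is reduced and ample, and $X_P\setminus A_P=\Spec R$.

Conversely, let $(X,B)$ and $A$ be as in (2). The variety $X\setminus A$ is normal and affine. No divisor of $T$ is a component of $B$, so $X\setminus A$ is of cluster type. We conclude by Proposition~\ref{prop:volume}.
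\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
Take $X=X_P$ and $A=A_P$ as in the previous proof. Then $K_X+\overline{B}_U=-A$. The log discrepancy of $(X,\overline{B}_U)$ along a divisor $E$ is $a(E)+\ord_EA\geq0$. It is positive whenever the center of $E$ lies in $X\setminus U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cluster}]
An upper cluster algebra $R$ is an intersection of semigroup algebras $R_i$, one for each seed. By the Laurent phenomenon, each $R_i$ is a localization of $R$. Cluster mutations preserve $\Omega$ up to sign. The first paragraph of the proof of Proposition~\ref{prop:volume} does not use that the intersection is finite. It shows that $\Spec R$ is of cluster type, and that $\Omega$ has no poles on it when the frozen variables are invertible. Proposition~\ref{prop:volume} and Corollary~\ref{cor:fano} finish the proof.
\end{proof}

\end{document}
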